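\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{mainexample}[mainthm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calT}{\mathcal T}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\title{The conjugacy problem for outer automorphisms of 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the conjugacy problem in the mapping class group of every compact orientable irreducible 3-manifold with empty or toral boundary. In particular we solve it in $\Out(G)$ when $G$ is the fundamental group of a closed orientable aspherical 3-manifold. The main step is an orbit algorithm for the centraliser of a surface mapping class, acting on coinvariants in homology. This algorithm also solves the conjugacy problem in Torelli groups, and in all terms of the Johnson filtration.
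\end{abstract}

\tableofcontents

\section*{Introduction}

\subsubsection*{Context and problem}

Can one decide whether two homeomorphisms of a compact manifold $M$ are conjugate up to isotopy? This is the conjugacy problem in the mapping class group $\Mod(M)=\pi_0\mathrm{Homeo}(M)$. Here, and throughout, homeomorphisms may reverse orientation and need not fix the boundary pointwise. For surfaces the problem was solved by Hemion \cite{He}. We consider the next dimension.

Much is known about the groups involved. Pr\'eaux \cite{P} solved the conjugacy problem in $\pi_1(M)$. Johannson \cite{J} and McCullough \cite{McC} described $\Mod(M)$ for Haken manifolds with incompressible boundary: up to finite groups, it is an extension of a product of surface mapping class groups by a finitely generated abelian group of twists. This description does not solve the conjugacy problem. Solvability can be lost in a finite extension \cite{CM}, and some groups $\Z^4\rtimes F_n$, with $F_n$ free, have unsolvable conjugacy problem \cite{BMV}. To our knowledge the problem has remained open for Seifert manifolds and graph manifolds, and even for the product of a closed hyperbolic surface with a circle.

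\subsubsection*{Main result}

All our 3-manifolds are connected.

\begin{mainthm}\label{thm:A}
Let $M$ be a compact orientable irreducible 3-manifold whose boundary is empty or a union of tori. Then the conjugacy problem is solvable in $\Mod(M)$, and in each of its subgroups of finite index.
\end{mainthm}

If $M$ is closed, orientable and aspherical, then it is irreducible and the map $\Mod(M)\to\Out(\pi_1M)$ is an isomorphism (see \cite{Wa} for Haken manifolds, and \cite{AFW,HM} in general). Hence:

\begin{maincor}\label{cor:out}
If $G$ is the fundamental group of a closed orientable aspherical 3-manifold, the conjugacy problem in $\Out(G)$ is solvable.
\end{maincor}

We obtain one algorithm for each $M$, and we do not claim uniformity in $M$. Reducible manifolds, whose mapping class groups involve $\Out(F_n)$, are not covered. Neither are non-orientable manifolds, nor boundary components of higher genus.

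\subsubsection*{Applications}

Two examples locate the difficulty.

\begin{mainexample}[Hyperbolic pieces and the 3-torus, well known]
If all the JSJ pieces of $M$ are hyperbolic, then $\Mod(M)$ is virtually abelian. If $M$ is the 3-torus, then $\Mod(M)=\GL_3(\Z)$, to which the algorithms of Grunewald and Segal \cite{GS} apply.
\end{mainexample}

\begin{mainexample}[Products with a circle, new]\label{ex:product}
Let $M=\Sigma\times S^1$, with $\Sigma$ closed and orientable of genus at least $2$. Then
\[\Mod(M)=H^1(\Sigma;\Z)\rtimes(\Mod(\Sigma)\times\{\pm1\}).\]
The elements $(v,f,1)$ and $(v',f,1)$ are conjugate exactly when $v'\equiv\pm cv$ modulo $(1-f)H^1(\Sigma;\Z)$, for some $c$ commuting with $f$. So one has to solve an orbit problem for a matrix group that varies with $f$. For general finitely generated matrix groups this problem is unsolvable.
\end{mainexample}

Theorem \ref{thm:A} classifies some 4-manifolds.

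\begin{maincor}\label{cor:tori}
Let $M$ be a closed orientable aspherical 3-manifold. One can decide whether the mapping tori of two given elements of $\Mod(M)$ are isomorphic as bundles over the circle. Among those mapping tori that have first Betti number $1$, one can decide homeomorphism.
\end{maincor}

The method has a consequence in dimension two as well. Let $\Sigma$ be as in Example \ref{ex:product}, and let $N_k$ be the largest quotient of $\pi_1\Sigma$ that is nilpotent of class $k$. The Johnson filtration consists of the kernels $J_k$ of the maps $\Mod(\Sigma)\to\Out(N_k)$. Thus $J_1$ is the Torelli group and $J_2$ is the Johnson kernel.

\begin{mainthm}\label{thm:johnson}
For every $k\geq1$, one can decide whether two elements of $J_k$, given as words in generators of $\Mod(\Sigma)$, are conjugate in $J_k$.
\end{mainthm}

\subsubsection*{On the proof}

We first decide conjugacy modulo twists, which is a question on the base surfaces of the Seifert pieces. We then account for the twists by linear algebra. Such a division of labour along a JSJ decomposition is used by Dahmani \cite{D} and by Dahmani and Touikan \cite{DT} for automorphisms of free and hyperbolic groups, where the second step is a system of linear Diophantine equations. In our case the surface mapping class groups act on the twists with infinite image, and the second step is an orbit problem. The link between orbit problems and conjugacy in extensions is developed by Bogopolski, Martino and Ventura \cite{BMV}.

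The orbit problem concerns the centraliser of a surface mapping class $f$. We do not control its action on all of homology, since this involves the homology of cyclic covers of every degree. However, conjugacy only sees the coinvariants of $f$ or of $-f$. On these, each periodic piece of $f$ contributes the homology of a quotient surface, twisted by a character of order at most two. We identify the resulting matrix groups, and show that what remains is abelian or unipotent. The algorithms for arithmetic and polycyclic groups then apply. Finally, an affine action of $\Mod(M)$ takes the place of the semidirect product structure of Example \ref{ex:product}, which is not available in general.

\section{Preliminaries}

\subsection{Modules, up to unipotent pieces}

A \emph{module} over a group $\Gamma$ is a finite-dimensional representation over $\Q$. It is \emph{negligible} if a subgroup of finite index acts by unipotent matrices. Submodules, quotients and extensions of negligible modules are negligible. A map of modules is a \emph{near-isomorphism} if its kernel and cokernel are negligible. Near-isomorphisms are closed under composition.

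\begin{lem}\label{lem:coinv}
Let $u:V\to V'$ be a near-isomorphism, and let $t,t'$ be endomorphisms of the modules $V,V'$ with $ut=t'u$. Then $V/tV\to V'/t'V'$ is a near-isomorphism.
\end{lem}

\begin{proof}
Factoring through the image, we may assume that $u$ is onto or injective. If $u$ is onto with kernel $N$, the induced map is onto and its kernel is a quotient of $N$. If $u$ is injective with cokernel $N$, the snake lemma gives an exact sequence
\[\ker(t'|_N)\to V/tV\to V'/t'V'\to N/t'N\to0.\qedhere\]
\end{proof}

\subsection{Mapping class groups of surfaces}

We call a compact surface \emph{hyperbolic} if each component has negative Euler characteristic. It may be empty, disconnected or non-orientable. For such a surface $S$ and $f\in\Mod(S)$, we write $C(f)$ for the centraliser of $f$. We use two classical facts.

\begin{itemize}
\item[(S1)] (Canonical reduction \cite{BLM,I,Wu}.) There is a system $\sigma$ of disjoint simple closed curves, preserved up to isotopy by $C(f)$, with the following property. The complement of an open regular neighbourhood of $\sigma$ is a hyperbolic surface $R_a\sqcup R_p$, both parts being preserved by $C(f)$. The class induced by $f$ on $R_p$ has finite order. The class induced on $R_a$ has pseudo-Anosov first return maps, and its centraliser in $\Mod(R_a)$ is virtually abelian.
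\item[(S2)] (Realisation \cite{K}, and the Birman--Hilden property \cite{BH,Z}.) An element of finite order of $\Mod(S)$ is represented by an isometry $\varphi$ of a hyperbolic metric with geodesic boundary. Its centraliser is the group of homeomorphisms commuting with $\varphi$, modulo isotopy through such homeomorphisms.
\end{itemize}

\begin{prop}\label{prop:centraliser}
Let $S$ be a hyperbolic surface, and let $Q\to\Mod(S)$ be a homomorphism with finite kernel and with image of finite index. Then $Q$ is finitely presented and has solvable conjugacy problem. Moreover, one can compute a finite generating set for the centraliser of any given element of $Q$.
\end{prop}

\begin{proof}
Recall from \cite{AB} that a group is semihyperbolic if it acts properly and cocompactly on a space with an equivariant bicombing by uniform quasi-geodesics that synchronously fellow-travel. Such groups are finitely presented, and centralisers in them are semihyperbolic. The property passes to subgroups of finite index, and from a quotient with finite kernel to the whole group. By taking product bicombings, it passes to finite direct products, and to wreath products with a symmetric group permuting the factors.

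If $S$ is connected and orientable, $\Mod(S)$ is a hierarchically hyperbolic group, the usual structure being invariant under all homeomorphisms. It is therefore semihyperbolic \cite{HHP} (see also \cite{DMS}). If $S$ is connected and non-orientable, then by (S2) the group $\Mod(S)$ is isomorphic to a subgroup of index two in the centraliser of the deck involution of the orientation cover. In general $\Mod(S)$ is a product of wreath products of such groups. So $Q$ is semihyperbolic.

The rest is the standard argument. Suppose that $c^{-1}qc=q'$, and let $1=c_0,\dots,c_n=c$ be the combing line in a Cayley graph of $Q$. Its translate by $q$ goes from $q$ to $cq'$. Hence all the elements $c_i^{-1}qc_i$ lie in the ball of radius $k(|q|+|q'|+1)$, where $k$ depends only on the bicombing. Form the finite graph on this ball that has an edge labelled $s$ from $z$ to $s^{-1}zs$, for each generator $s$ such that both ends lie in the ball. The conjugators from $q$ to $q'$ are exactly the elements read along paths from $q$ to $q'$. This decides conjugacy. For $q'=q$, a basis of the fundamental group of the graph at $q$ gives generators of the centraliser.
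\end{proof}

\section{The main result}

\subsection{General statement}

The following statement isolates what we need from 3-manifolds. Its hypotheses are checked in Section \ref{sec:3mfd}.

\begin{thm}\label{thm:general}
Let $E$ be a group, $A$ a finitely generated abelian normal subgroup, and $S$ a hyperbolic surface. Let $\beta:E\to\Mod(S)$ and $\varepsilon:E\to\{\pm1\}$ be homomorphisms. Let $E$ act affinely on a finite-dimensional rational affine space $\calH$, with space of translations $V$. Assume that:
\begin{enumerate}
\item the image of $\beta$ has finite index, and $A$ is a subgroup of finite index of $\ker\beta$;
\item there is a near-isomorphism of $E$-modules $V\to H_1(S,\partial S;\Q)$, where $g\in E$ acts on the target by $\varepsilon(g)\beta(g)_*$;
\item $A$ acts on $\calH$ by translations, and the resulting map of $E$-modules $\tau:A\otimes\Q\to V$ is a near-isomorphism.
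\end{enumerate}
Then the conjugacy problem in $E$ is solvable.
\end{thm}

The hypotheses are inherited by a subgroup $E'$ of finite index, with $A\cap E'$ in place of $A$.

\subsection{On matrices: orbits in tame modules}

A \emph{standard group} is a group of block matrices
\[\left\{\begin{pmatrix}a&b\\0&I_k\end{pmatrix}\ :\ a\in\Lambda_0,\ b\in\mathrm{Mat}_{d,k}(\Z)\right\},\]
where $\Lambda_0$ is $\GL_d(\Z)$, or $\Sp_d(\Z)$, or, when $d=2$, any finitely generated subgroup of $\GL_2(\Z)$. A \emph{model group} is a block diagonal product $\Pi\leq\GL_n(\Z)$ of finitely many groups, each standard or finitely generated abelian. For algorithmic purposes, it is given by the list of its factors.

A module $W$ over a finitely generated group $\Gamma$ is \emph{tame} if there are
\begin{itemize}
\item a subgroup $\Gamma_0\leq\Gamma$ of finite index,
\item a homomorphism $\rho$ from $\Gamma_0$ onto a subgroup of finite index of a model group $\Pi\leq\GL_n(\Z)$, and
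\item a $\rho$-equivariant linear map $p:W\to\Q^n$, on whose kernel $\Gamma_0$ acts unipotently.
\end{itemize}
Tameness is preserved by pulling back along a homomorphism of finitely generated groups whose image has finite index. Also, if $W$ is tame and a map $W'\to W$ is equivariant for a subgroup of finite index and has negligible kernel, then $W'$ is tame.

We rely on the following algorithms.
\begin{itemize}
\item[(A1)] \cite[Algorithms A and B]{GS} Given an algebraic $\Q$-group $\mathbf G\leq\GL_n$ by equations, one can compute generators of $\mathbf G(\Z)$. Given also a rational representation, one can decide whether two rational vectors are in the same $\mathbf G(\Z)$-orbit.
\item[(A2)] \cite{BCRS,EO} A solvable subgroup of $\GL_n(\Z)$ is polycyclic. Given generators for it, one can compute a finite presentation, decide membership, decide whether two vectors are in the same orbit, and compute generators of the stabiliser of a vector.
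\end{itemize}
Both apply to tuples of vectors, which are vectors in a direct sum.

\begin{lem}\label{lem:model}
Given a model group $\Pi$ and generators of a subgroup $\Lambda$ of finite index, one can compute a finite presentation of $\Lambda$ on these generators, decide whether two tuples of rational vectors are in the same $\Lambda$-orbit, and compute generators of the stabiliser of a tuple.
\end{lem}

\begin{proof}
Consider first one factor of $\Pi$. If it is abelian, use (A2). If it is standard with $\Lambda_0=\GL_d(\Z)$ or $\Sp_d(\Z)$, presentations are classical and (A1) does the rest, since stabilisers are given by linear equations.

Suppose that $\Lambda_0\leq\GL_2(\Z)$. As $\GL_2(\Z)$ is virtually free, Stallings foldings compute presentations of its finitely generated subgroups, and intersections of their cosets. This gives a presentation of the factor. Given tuples $x,y$, work first in the larger standard group associated with $\GL_2(\Z)$. There we compute the stabiliser $H$ of $x$, and find $\lambda$ with $\lambda x=y$ if there is one. Write a bar for the projection to $\GL_2(\Z)$. Then $x$ and $y$ are in the same orbit of our factor if and only if $\bar\lambda\bar H$ meets $\Lambda_0$. The stabiliser of $x$ in our factor is generated by lifts to $H$ of generators of $\bar H\cap\Lambda_0$, together with the kernel of $H\to\bar H$, which is found by linear algebra.

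The three tasks for $\Pi$ are done factor by factor. Coset enumeration then gives the action of $\Pi$ on $\Pi/\Lambda$. The Reidemeister--Schreier method gives a presentation of $\Lambda$, which we rewrite on the given generators. If $H$ is the stabiliser of $x$ in $\Pi$, its action on $\Pi/\Lambda$ gives generators of $H\cap\Lambda$, and tells whether a given coset $\lambda H$ meets $\Lambda$.
\end{proof}

The second part of the next statement is only needed for Theorem \ref{thm:johnson}.

\begin{prop}\label{prop:orbit}
Consider as input an action of a free group $F$ of finite rank on a finitely generated abelian group $L$, with the promise that $W=L\otimes\Q$ is tame.
\begin{enumerate}
\item One can decide whether two given tuples $x,y$ in $L$ are in the same $F$-orbit.
\item Suppose that $L$ is free abelian, and that $x,y$ are bases. Suppose we are also given $z\in\GL_m(\Z)$ and $\psi:F\to\GL_m(\Z)$, such that every subgroup of $F$ acting unipotently on $W$ has solvable image under $\psi$. Then one can decide whether some $\gamma\in F$ satisfies $\gamma x=y$ and $\psi(\gamma)=z$.
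\end{enumerate}
\end{prop}

\begin{proof}
We start by finding data $(F_0,\Pi,\rho,p)$ as in the definition of tameness. Candidates can be enumerated, $\rho$ being given on a free basis of $F_0$ by words in the generators of $\Pi$. Equivariance of $p$ is checked on this basis. Unipotence on $\ker p$ is checked by computing successive fixed subspaces. Finiteness of the index of $\Lambda=\rho(F_0)$ is certified by coset enumeration. We run all these checks in parallel, and by the promise one candidate passes.

Let $N$ be the exponent of the torsion subgroup of $L$. Shrink $F_0$ so that it acts trivially on $L/NL$. By trying each coset of $F_0$, we reduce both problems to the same problems for $F_0$. The map $L\to L/NL\oplus W$ is injective. So, after checking that $x\equiv y$ modulo $NL$, we may work in $W$.

By Lemma \ref{lem:model} we decide whether $p(y)\in\Lambda p(x)$. If not, the answer is negative. Otherwise we find $\gamma_1\in F_0$ with $p(\gamma_1x)=p(y)$, and we replace $y$ by $\gamma_1^{-1}y$, and $z$ by $\psi(\gamma_1)^{-1}z$. Now $p(x)=p(y)$, and every solution lies in
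\[H=\{\gamma\in F_0:\rho(\gamma)p(x)=p(x)\}.\]

We compute generators for the image of $H$ in $\GL(W)$. The group $\ker\rho$ acts trivially on $W/\ker p$ and unipotently on $\ker p$. Its image $U$ in $\GL(W)$ is thus unipotent and preserves a lattice, so it is polycyclic. Moreover, $U$ is normally generated, in the image of $F_0$, by the relators of a finite presentation of $\Lambda$ on the basis of $F_0$. Start with the subgroup generated by these relators, and repeatedly add the conjugates of its generators by the basis elements of $F_0$ and their inverses. The resulting ascending chain in $U$ stabilises, and (A2) detects when it does. At that point we have generators of $U$. The image of $H$ is generated by $U$ and by lifts of generators of the stabiliser of $p(x)$ in $\Lambda$, which Lemma \ref{lem:model} provides.

Let $W_x$ be spanned by $\ker p$ and the entries of $x$. It contains the entries of $y$. The group $H$ preserves $W_x$ and acts trivially on $W_x/\ker p$, so it acts unipotently on $W_x$. By (A2) we can decide whether $y\in Hx$. This proves (1).

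In (2) we have $W_x=W$, so the image of $H$ in $\GL(L)\times\GL_m(\Z)$ is solvable, hence polycyclic. The procedure above, run in this product, computes generators for that image. The two conditions on $\gamma$ specify one element of the product, and (A2) decides whether it lies in the image.
\end{proof}

\subsection{On surfaces: twisted homology and centralisers}

\subsubsection{Characters of order at most two}

Let $X$ be a compact connected surface and $\chi:\pi_1X\to\{\pm1\}$ a character. Let $\Z^\chi$ and $\Q^\chi$ be the associated local systems. Let $\calM(X,\chi)$ be the group of isotopy classes of homeomorphisms of $X$ equipped with a lift to $\Z^\chi$. It maps onto a subgroup of finite index of $\Mod(X)$, with kernel of order at most two. In particular it is finitely generated.

Several cases of the next lemma are known; see A'Campo \cite{AC}, Looijenga \cite{L}, and McCarthy and Pinkall \cite{MP}. We need all the cases, so we give a proof. It uses a theorem of Tits \cite{T}: in $\SL_d(\Z)$ for $d\geq3$, and in $\Sp_d(\Z)$ for $d\geq4$, a subgroup that meets every root subgroup non-trivially has finite index.

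\begin{lem}\label{lem:twisted}
In a suitable basis of $W=H_1(X,\partial X;\Q^\chi)$, the image of $\calM(X,\chi)$ in $\GL(W)$ is commensurable with a standard group.
\end{lem}

\begin{proof}
Cap with a disc each boundary circle on which $\chi=1$. Call the result $\bar X$, and let $Y$ be the set of centres of the discs. On the $b$ remaining boundary circles $\chi=-1$, so their homology with coefficients in $\Q^\chi$ vanishes. Thus $W=H_1(\bar X,Y;\Q^\chi)$, and there is an exact sequence
\[0\to W_0\to W\to H_0(Y;\Q^\chi),\qquad W_0=H_1(\bar X;\Q^\chi).\]
A subgroup of finite index acts trivially on $W/W_0$. Pushing $y\in Y$ around a loop $\gamma$ with $\chi(\gamma)=1$ acts by
\begin{equation}\label{eq:push}
x\longmapsto x+\partial_y(x)[\gamma],
\end{equation}
where $\partial_y(x)$ is the coefficient of $y$ in $\partial x$. These classes $[\gamma]$ span $W_0$, because the rational homology of the cover defined by $\chi$ maps onto $W_0$. So the image contains a lattice in the group $\Hom(W/W_0,W_0)$ of upper right blocks.

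The image also preserves a lattice of $W$. It therefore remains to study its restriction $\Lambda$ to $W_0$. If $d=\dim W_0\leq2$ there is nothing more to prove. For $d\geq3$ we show that $\Lambda$ is commensurable with $\Sp_d(\Z)$ or with $\GL_d(\Z)$.

\medskip\noindent\emph{Orientable surfaces.} Let $\bar X$ be orientable, of genus $h$. The intersection form on $W_0$ is symplectic, and is preserved by the orientation-preserving classes. The Dehn twist along a simple closed curve $c$ with $\chi(c)=1$ acts by the transvection $T_c(x)=x+\langle x,c\rangle c$.

If $\chi$ is trivial, we get $\Sp_{2h}(\Z)$. If $b=0$ and $\chi$ is non-trivial, then $d=2h-2$ and $\chi$ is dual to a non-separating simple closed curve. In the complement of this curve lies a one-holed subsurface of genus $h-1$. Its homology is all of $W_0$, and its mapping classes give $\Sp_{2h-2}(\Z)$.

Now let $b>0$; note that $b$ is even. Pushing a hole around a loop changes $\chi$ by the mod $2$ dual of that loop. So we can cut $\bar X$ along a circle into a one-holed surface $X_1$ of genus $h$, on which $\chi$ is trivial, and a planar surface $X_2$. By Mayer--Vietoris, $W_0$ is the orthogonal sum of $W_1=H_1(X_1;\Q)$ and of the image $W_2$ of the homology of $X_2$. The space $W_2$ is the first homology of the double cover of the sphere branched at $b$ points. Homeomorphisms supported in $X_1$ give $\Sp_{2h}(\Z)$ on $W_1$. Those supported in $X_2$ give a subgroup of finite index of the integral symplectic group of $W_2$, by \cite{AC}. If $W_1$ or $W_2$ is zero we are done.

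Otherwise, we only lack elements of the root subgroups that mix the two summands. These consist of maps
\[E_{a,c}(x)=x+\langle x,a\rangle c+\langle x,c\rangle a,\qquad a\in W_1,\ c\in W_2.\]
Let $a$ be a curve of a geometric symplectic basis of $X_1$, and let $c$ be a simple closed curve in $X_2$ that encloses two holes. A band sum of $a$ and $c$ is simple, and has class $a+c$ for suitable signs. Hence $E_{a,c}=T_{a+c}T_a^{-1}T_c^{-1}$ is in $\Lambda$. Such curves $c$ span $W_2$, and
\[E_{a,c}E_{a,c'}=E_{a,c+c'}\,T_a^{\langle c',c\rangle}.\]
So $E_{a,c}\in\Lambda$ for all $c$ in a lattice of $W_2$, and Tits's theorem applies.

\medskip\noindent\emph{Non-orientable surfaces.} Let $w$ be the orientation character. Take the usual presentation
\[\pi_1\bar X=\langle x_1,\dots,x_{k+b}\mid x_1^2\cdots x_k^2\,x_{k+1}\cdots x_{k+b}\rangle,\]
in which every product of distinct generators in increasing order is represented by a simple closed curve. By Poincar\'e duality, $W_0$ is dual to $H_1(\bar X;\Q^{\chi w})$. We may thus replace $\chi$ by $\chi w$ if necessary, and assume that $\chi(x_1)=1$.

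Call a simple closed curve \emph{good} if it is one-sided and $\chi=1$ on it. The cellular chain complex shows that $W_0$ is spanned by the loops $x_i$ with $\chi(x_i)=1$, and the loops $x_ix_j$ with $i<j$ and $\chi(x_i)=\chi(x_j)=-1$. The former are good. For the latter, one of $x_ix_j$ and $x_1x_ix_j$ is good, and their classes differ by $[x_1]$. So $W_0$ has a basis of classes of good curves.

Let $\mu$ be a curve of this basis. Let $X'$ be the complement in $\bar X$ of an open M\"obius band around $\mu$, with new boundary circle $\delta$. The rational homology of a M\"obius band relative to its boundary vanishes, so $H_1(X';\Q^\chi)=W_0$, with $[\delta]=2[\mu]$. Cap $\delta$ with a disc to obtain $X''$. Then $H_1(X'';\Q^\chi)=W_0/\Q[\mu]$, and this space is dual to $H_1(X'';\Q^{\chi w})$.

Push the disc around a loop $\gamma$ of $X''$ with $\chi(\gamma)=w(\gamma)=1$. This gives a homeomorphism of $X'$ fixing $\delta$ pointwise, hence a homeomorphism of $\bar X$. By the dual of \eqref{eq:push}, it acts on $W_0$ by
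\[x\longmapsto x\pm2\langle x,\gamma\rangle[\mu].\]
Such loops span $H_1(X'';\Q^{\chi w})$. Hence $\Lambda$ contains the maps $x\mapsto x+\lambda(x)[\mu]$, for all $\lambda$ in a lattice of the annihilator of $[\mu]$. In our basis, $\Lambda$ thus contains a non-zero power of each elementary matrix, and Tits's theorem applies again.
\end{proof}

\subsubsection{Coinvariants are tame}

By Proposition \ref{prop:centraliser}, the groups $C(f)$ are finitely generated.

\begin{prop}\label{prop:tame}
Let $S$ be a hyperbolic surface, $f\in\Mod(S)$, and $\eta\in\{\pm1\}$. Put $H=H_1(S,\partial S;\Q)$. Then $H/(1-\eta f)H$ is a tame $C(f)$-module.
\end{prop}

\begin{proof}
Take $\sigma$, $R_a$ and $R_p$ from (S1). By (S2), we may represent $f$ by a homeomorphism that restricts on $R_p$ to an isometry $\varphi$ of finite order. Let $K$ be a cyclic group of even order whose generator acts on $R_p$ as $\varphi$, and let $\kappa:K\to\{\pm1\}$ send this generator to $\eta$.

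Let $D$ be the union of $\partial R_p$ and of the points whose stabiliser in $K$ acts non-trivially on their component of $R_p$. This is a finite graph, possibly with isolated points, and it is preserved by every homeomorphism commuting with $\varphi$. By (S2), $C(f)$ acts on $H_1(R_p,D;\Q)$. Consider the equivariant maps
\[H\to H_1(R_a,\partial R_a;\Q)\oplus H_1(R_p,\partial R_p;\Q)\to H_1(R_a,\partial R_a;\Q)\oplus H_1(R_p,D;\Q).\]
By the exact sequences of triples, their kernels and cokernels are subquotients of $H_*(\sigma;\Q)$ and of $H_*(D,\partial R_p;\Q)$. On these, $C(f)$ acts through a finite group. So both maps are near-isomorphisms. Lemma \ref{lem:coinv} gives a near-isomorphism
\[p:H/(1-\eta f)H\longrightarrow W_a\oplus W_p,\]
where $W_a$ and $W_p$ are the coinvariants of $\eta f$ in the last two summands. By (S1), the image of $C(f)$ in $\GL(W_a)$ is virtually abelian. It preserves a lattice.

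We now describe $W_p$. Let $R^\circ$ be the complement in $R_p$ of a $K$-invariant open regular neighbourhood of $D$, so that $H_1(R_p,D;\Q)=H_1(R^\circ,\partial R^\circ;\Q)$. Then $W_p=\bigoplus_XW_X$, where $X$ runs over the components of the surface $R^\circ/K$. Fix $X$ and a component of $R^\circ$ above it. Let $K_0\leq K$ be the stabiliser of that component, and $K_1\leq K_0$ its pointwise stabiliser. The component is a regular cover of $X$ with group $K_0/K_1$. If $\kappa$ is non-trivial on $K_1$, then $W_X=0$ and we discard $X$. Otherwise
\[W_X=H_1(X,\partial X;\Q^\chi),\qquad \chi:\pi_1X\to K_0/K_1\xrightarrow{\ \kappa\ }\{\pm1\}.\]
The elements of $C(f)$ that preserve $X$ act on $W_X$ through $\calM(X,\chi)$.

Conversely, consider the mapping classes of $X$ relative to $\partial X$. Since the cover is finite, those in some subgroup of finite index lift to $K$-equivariant homeomorphisms of the preimage of $X$ that fix its boundary pointwise. Extended by the identity to $S$, these lifts commute with our representative of $f$. They realise a subgroup of finite index of $\calM(X,\chi)$, and they act trivially on $W_a$ and on $W_{X'}$ for $X'\neq X$.

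Choose bases as in Lemma \ref{lem:twisted}, and let $\Lambda_X$ be the corresponding standard groups. Let $C_0\leq C(f)$ be a subgroup of finite index that acts unipotently on $\ker p$, has abelian image $\Lambda_a$ in $\GL(W_a)$, preserves each $X$, and acts on $W_X$ through $\Lambda_X$. Its image in the model group $\Lambda_a\times\prod_X\Lambda_X$ projects onto $\Lambda_a$. By the previous paragraph, it contains a subgroup of finite index of $1\times\prod_X\Lambda_X$. So it has finite index, as required.
\end{proof}

\subsection{The twists, and the proof of Theorem \ref{thm:general}}

Proposition \ref{prop:centraliser} applies to $Q=E/A$. In particular $E$ is finitely presented. We fix presentations of $E$, $A$ and $Q$, together with the maps between them and the action of $E$ on $A$. An element of $E$ that is known to lie in $A$ can be written in the generators of $A$ by enumeration.

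Let $g,g'\in E$ be given. We decide whether their images in $Q$ are conjugate. If they are not, we stop. If they are, we conjugate $g'$ so that $g'=a_0g$ with $a_0\in A$. Let $C\leq E$ be the preimage of the centraliser in $Q$ of the image of $g$. We compute a finite generating set of $C$. Any element conjugating $g$ to $g'$ lies in $C$.

We write $A$ additively, and put $A_g=A/(1-g)A$. The group $C$ acts on $A_g$, because it commutes with $g$ modulo $A$. For $c\in C$, let $\delta(c)\in A_g$ be the class of $cgc^{-1}g^{-1}$. Then $\delta(cc')=\delta(c)+c\cdot\delta(c')$, so the formula
\[c\cdot(a,n)=(c\cdot a+n\,\delta(c),\ n)\]
defines a computable action of $C$ on $L=A_g\oplus\Z$. Send $ag\in Ag$ to $(a,1)\in L$. This map turns conjugation by $C$ into the action just defined. Its fibres are the $A$-conjugacy classes in $Ag$, since conjugation by $b\in A$ replaces $a$ by $a+(1-g)b$. As $A\leq C$, we conclude that
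\begin{equation}\label{eq:criterion}
g\text{ and }g'\text{ are conjugate}\iff (a_0,1)\in C\cdot(0,1).
\end{equation}

We claim that $L\otimes\Q$ is a tame $C$-module. Choose $x_0\in\calH$, and define
\[\theta:L\otimes\Q\to V/(1-g)V,\qquad \theta(a,n)=\tau(a)+n(gx_0-x_0).\]
For $h=ag$ with $a\in A$, the class of $hx-x$ modulo $(1-g)V$ does not depend on $x\in\calH$, and it equals $\theta(a,1)$. We have
\[chc^{-1}(cx)-cx=c\cdot(hx-x),\]
and the elements $(a,1)$ span $L\otimes\Q$. So $\theta$ is $C$-equivariant. Its restriction to $A_g\otimes\Q$ is a near-isomorphism, by hypothesis (3) and Lemma \ref{lem:coinv}. Since $C$ acts trivially on $L/A_g$, the kernel of $\theta$ is negligible.

Put $f=\beta(g)$, $\eta=\varepsilon(g)$ and $H=H_1(S,\partial S;\Q)$. Hypothesis (2) and Lemma \ref{lem:coinv} give a near-isomorphism
\[V/(1-g)V\longrightarrow H/(1-\eta f)H,\]
and $C\cap\ker\varepsilon$ acts on the target through $\beta$. Moreover $\beta(C)$ has finite index in $C(f)$. Indeed, the preimage of $C(f)$ in $Q$ acts by conjugation on the finite set of preimages of $f$, and $C/A$ is the stabiliser of one of them. The claim now follows from Proposition \ref{prop:tame}.

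Proposition \ref{prop:orbit}(1), applied to the free group on our generators of $C$, therefore decides \eqref{eq:criterion}. This proves Theorem \ref{thm:general}.\qed

\section{Mapping class groups of 3-manifolds}\label{sec:3mfd}

Until Section \ref{sec:end}, we assume that $M$ is as in Theorem \ref{thm:A}, that it is Haken, and that $\pi_1M$ is not virtually solvable. Put $E=\Mod(M)$. Let $\varepsilon:E\to\{\pm1\}$ record the action on the orientation of $M$.

\subsection{JSJ decompositions}

We recall the facts we need; see \cite{Wa,J,McC,Sc,AFW}. Let $\calT$ be the minimal JSJ system of tori, which may be empty. Each piece of $M$ cut along $\calT$ is of one of two kinds. A \emph{rigid piece} is hyperbolic, or is the twisted interval bundle over the Klein bottle; its mapping class group is finite. A \emph{Seifert piece} $M_v$ fibres over a hyperbolic 2-orbifold $\mathcal O_v$, whose singularities are cone points. When both sides of a torus of $\calT$ lie in Seifert pieces, the two fibres have different slopes.

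Write $G_v=\pi_1M_v$, let $Z_v\cong\Z$ be the fibre subgroup, and let $\pi_v=G_v/Z_v$ be the orbifold group. It has trivial centre, and it acts on $Z_v$ by the orientation character of $\mathcal O_v$. Let $B_v$ be the surface underlying $\mathcal O_v$. Let $S_v$ be obtained from $B_v$ by removing an open disc around each cone point. Then $S=\bigsqcup S_v$ is a hyperbolic surface.

The rotations of the fibres of $M_v$ form a bundle of circle groups over $B_v$. A section of this bundle defines a \emph{vertical} homeomorphism of $M_v$, and any two such homeomorphisms commute. Homotopy classes of sections form the group $H^1(B_v;Z_v)=H^1(\pi_v;Z_v)$. The class of a cocycle $u$ acts on $G_v$ by $x\mapsto u(x)x$, and this embeds $H^1(\pi_v;Z_v)$ in $\Out(G_v)$.

\begin{itemize}
\item[(M1)] Every homeomorphism of $M$ is isotopic to one preserving $\calT$. Cutting defines a homomorphism $r$ from $E$ to the mapping class group of the disjoint union of the pieces. Its kernel $T$ consists of the products of Dehn twists supported in collars of $\calT$, and it is a quotient of $H_1(\calT;\Z)$.
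\item[(M2)] Every homeomorphism between Seifert pieces is isotopic to one that preserves the fibrations. This defines a homomorphism $\Mod(\bigsqcup M_v)\to\Mod(S)$. The orientation-preserving elements of its kernel are the classes of vertical homeomorphisms.
\end{itemize}

Let $\beta:E\to\Mod(S)$ be the resulting homomorphism. Let $A$ be the group of those $g\in E$ such that $r(g)$ preserves every piece, is trivial on the rigid pieces, and is vertical on the Seifert pieces. It is normal in $E$. By (M2), and since the rigid pieces have finite mapping class groups, $A$ has finite index in $\ker\beta$.

\begin{lem}\label{lem:image}
The image of $\beta$ has finite index.
\end{lem}

\begin{proof}
If $S_v$ is closed, first remove a disc from it. The part of $M_v$ above $S_v$ is then a circle bundle with orientable total space, over a surface with non-empty boundary. So it is the unit circle bundle of the sum of a trivial line bundle and of the orientation line bundle. A diffeomorphism of $S_v$ that is the identity near the boundary acts naturally on this bundle, and the action extends by the identity to $M$. The classes so obtained generate a subgroup of finite index of $\Mod(S)$.
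\end{proof}

Let $U\leq\bigoplus_vH^1(B_v;Z_v)$ consist of the classes that vanish on every boundary circle coming from $\calT$.

\begin{lem}\label{lem:A}
The group $E$ acts on $T$ through a finite group. The group $A$ is finitely generated and abelian, and $r$ induces an isomorphism $A/T\cong U$.
\end{lem}

\begin{proof}
A subgroup of finite index of $E$ preserves each torus of $\calT$ and its sides, is trivial on the rigid pieces, and fixes the homology class of the fibre in each boundary torus of a Seifert piece. Every torus of $\calT$ borders a rigid piece or carries two independent fibre classes. So this subgroup acts trivially on $H_1(\calT;\Z)$, and hence on $T$.

Let $g\in A$, and let $u=(u_v)$ be the classes of its vertical parts. If $u_v$ were non-zero on a boundary circle coming from $\calT$, then $g$ would act on the homology of the corresponding torus by a transvection of infinite order. The first paragraph excludes this, so $u\in U$. Conversely, each $u\in U$ is represented by sections that are trivial near these circles. They define a homeomorphism of $M$ supported away from collars of $\calT$. Thus $A/T\cong U$.

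It follows that $A$ is generated by $T$ and by the vertical homeomorphisms supported away from the collars. These all commute. Finally, $T$ and $U$ are finitely generated.
\end{proof}

\subsection{The affine action}

Put $Z_v^\Q=Z_v\otimes\Q$, and
\[V=\bigoplus_vH^1(\pi_v;Z_v^\Q)=\bigoplus_vH^1(B_v;Z_v^\Q).\]
An orientation of $M$ identifies $Z_v$ with the orientation system of $B_v$. Poincar\'e duality then gives $V\cong\bigoplus_vH_1(B_v,\partial B_v;\Q)$. Under this isomorphism, $g\in E$ acts as $\varepsilon(g)$ times the map induced on the bases. The natural map from the last sum to $H_1(S,\partial S;\Q)$ is injective, and its cokernel embeds in a signed permutation module on the cone points. This is hypothesis (2) of Theorem \ref{thm:general}.

The closed case of the next lemma compares $M$ with a unit tangent bundle. For circle bundles over surfaces, the integral version of this splitting question is studied by Chen and Tshishiku \cite{CT}.

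\begin{lem}\label{lem:affine}
There is an affine space $\calH$ over $V$ with an affine action of $E$, whose linear part is the natural action, such that $A$ acts by translations and $\tau:A\otimes\Q\to V$ is a near-isomorphism.
\end{lem}

\begin{proof}
Suppose first that every Seifert piece has non-empty boundary. Then $\pi_v$ is virtually free, so $H^2(\pi_v;Z_v^\Q)=0$. The inflation-restriction sequence reads
\[0\to H^1(\pi_v;Z_v^\Q)\to H^1(G_v;Z_v^\Q)\to\Hom_{\pi_v}(Z_v,Z_v^\Q)\to0.\]
Let $\calH_v$ be the set of classes that restrict to the inclusion $Z_v\to Z_v^\Q$. It is an affine space over $H^1(\pi_v;Z_v^\Q)$. It is natural under isomorphisms that respect the fibre subgroups, and inner automorphisms act trivially on it. So $E$ acts through $r$ on $\calH=\prod_v\calH_v$.

In the remaining case $M$ is a single closed Seifert piece, and we drop the index $v$. Let $G'$ be the fundamental group of the unit tangent bundle of $\mathcal O$, with fibre subgroup $Z'$. It is an extension of $\pi$, which again acts on $Z'$ by the orientation character. Let
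\[e\in H^2(\pi;Z^\Q),\qquad e'\in H^2(\pi;Z'\otimes\Q)\]
be the classes of the two extensions. Both cohomology groups have dimension one, and $e'\neq0$ because the Euler characteristic of $\mathcal O$ is non-zero. So there is a unique map of $\pi$-modules $\lambda:Z'\otimes\Q\to Z^\Q$ with $\lambda_*e'=e$.

The fibre product $\hat G=G\times_\pi G'$ is an extension of $\pi$ by $Z\times Z'$, and the homomorphism $(z,z')\mapsto z-\lambda(z')$ sends its class to zero. By inflation-restriction, the classes in $H^1(\hat G;Z^\Q)$ that restrict to this homomorphism form a non-empty affine space $\calH$ over $V$.

An element of $E$ gives an automorphism $\alpha$ of $G$, and an isotopy class of diffeomorphisms of $\mathcal O$. Taking the derivative gives an automorphism $\alpha'$ of $G'$. We adjust $\alpha'$ by an inner automorphism so that $\alpha$ and $\alpha'$ agree on $\pi$. As $\pi$ has trivial centre, the automorphism $(\alpha,\alpha')$ of $\hat G$ is well defined up to inner automorphisms of $\hat G$. It commutes with $\lambda$, by the uniqueness of $\lambda$. So $E$ acts on $\calH$.

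In both cases $T$ acts trivially, and pulling back by a vertical homeomorphism of class $u$ adds $u$ to every element of $\calH$. So, up to sign, $\tau$ is the composite $A\otimes\Q\to U\otimes\Q\hookrightarrow V$. Its kernel is $T\otimes\Q$, which is negligible by Lemma \ref{lem:A}. Its cokernel embeds in the first cohomology of the boundary circles, which is a signed permutation module.
\end{proof}

\subsection{The remaining manifolds, and the proof of Theorem \ref{thm:A}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $M$ is Haken and $\pi_1M$ is not virtually solvable, we have just verified the hypotheses of Theorem \ref{thm:general} for $\Mod(M)$. They pass to subgroups of finite index.

If $M$ is not Haken, then it is closed and $\Mod(M)$ is finite. This consequence of geometrisation is explained in \cite{HM}.

Suppose finally that $M$ is Haken and $\pi_1M$ is virtually solvable, hence virtually polycyclic \cite{AFW}. If $M$ has boundary, it is a solid torus, or an interval bundle over the torus or the Klein bottle. Then $\Mod(M)$ is finitely generated and virtually free, and the conclusion is classical. If $M$ is closed, then $\Mod(M)=\Out(\pi_1M)$ by \cite{Wa}. The outer automorphism group of a virtually polycyclic group is arithmetic \cite{BG}, and so are its subgroups of finite index. Arithmetic groups have solvable conjugacy problem \cite{GS}.
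\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tori}]
Two mapping tori are isomorphic over the circle exactly when their monodromies $g,g'$ are conjugate. Now suppose that both have first Betti number $1$. In each fundamental group, the fibre subgroup is the kernel of every non-zero homomorphism to $\Z$. So a homeomorphism between the mapping tori identifies the fibre subgroups, and $g'$ is conjugate to $g$ or $g^{-1}$ in $\Out(\pi_1M)=\Mod(M)$. Conversely, such a conjugacy gives a homeomorphism. Theorem \ref{thm:A} decides both conditions.
\end{proof}

\section{Torelli groups and the Johnson filtration}

We finish with the case in which the coinvariants are the whole of homology.

\begin{proof}[Proof of Theorem \ref{thm:johnson}]
By \cite{BG}, the group $\Out(N_k)$ embeds in some $\GL_m(\Z)$. So $J_k$ is the kernel of a homomorphism $\psi:\Mod(\Sigma)\to\GL_m(\Z)$, which we fix. Put $L=H_1(\Sigma;\Z)$, and fix a basis $x$ of $L$. The kernel of $\Out(N_k)\to\GL(L)$ is nilpotent. Hence any subgroup of $\Mod(\Sigma)$ that acts unipotently on $L$ has solvable image under $\psi$.

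Let $f,f'\in J_k$. By Proposition \ref{prop:centraliser}, we decide whether they are conjugate in $\Mod(\Sigma)$. If they are, we find $h$ with $hfh^{-1}=f'$, and we compute generators of $C(f)$. The conjugators from $f$ to $f'$ form the coset $hC(f)$. This coset meets $J_k$ if and only if some $c\in C(f)$ satisfies
\[cx=h^{-1}x\qquad\text{and}\qquad\psi(c)=\psi(h)^{-1},\]
the first condition being a consequence of the second. Since $f$ acts trivially on $L$, Proposition \ref{prop:tame} with $\eta=1$ says that $L\otimes\Q$ is a tame $C(f)$-module. Proposition \ref{prop:orbit}(2), applied to the free group on the generators of $C(f)$, decides whether such a $c$ exists.
\end{proof}

\end{document}
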